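\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\rt}{\mathsf{RT}}
\newcommand{\wkl}{\mathsf{WKL}}
\newcommand{\rwkl}{\mathsf{RWKL}}
\newcommand{\emo}{\mathsf{EM}}
\newcommand{\semo}{\mathsf{SEM}}
\newcommand{\Psf}{\mathsf{P}}
\newcommand{\Qsf}{\mathsf{Q}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\uh}{{\upharpoonright}}
\DeclareMathOperator{\ran}{ran}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{statement}{Statement}

\title{There is no hardest coloring}
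\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Ramsey-like theorem for pairs states that every finite coloring of pairs has an infinite set avoiding some prescribed finite patterns. We prove that no such theorem has a universal instance. In fact, there is an $\omega$-model of Ramsey's theorem for pairs and weak K\"onig's lemma in which no set computes solutions to all computable instances of any one of them. We also determine exactly how many colors, and how many applications of Ramsey's theorem, are needed to solve a finite product of Ramsey-like theorems.
\end{abstract}

\maketitle

\section{Introduction}

Many combinatorial theorems can be read as problems, with instances and solutions. Some have a hardest computable instance, whose solutions compute solutions to all the others. In this paper, we show that this never happens when the task is to avoid patterns in a finite coloring of pairs. However weak such a problem may be, solving many of its instances at once requires an unbounded supply of colors, and we compute the exact cost.

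\subsection{Ramsey-like theorems}

Ramsey's theorem for pairs and $k$ colors, $\rt^2_k$, provides an infinite homogeneous set for each $f:[\omega]^2\to k$. We write $\rt^2_{<\infty}$ when $k$ is part of the instance. Many of its consequences are obtained by relaxing homogeneity.

A \emph{pattern of order $m\geq 1$} is a coloring $p$ of the pairs from $\{0,\dots,m\}$. Integers $x_0<\dots<x_m$ \emph{realize} $p$ in a coloring $f$ if $f(x_a,x_b)=p(a,b)$ for all $a<b\leq m$. A set realizes $p$ if some of its elements do. Let $\Fcal$ be a non-empty family of non-constant patterns with values in $\ell=\{0,\dots,\ell-1\}$.

\begin{statement}[Ramsey-like theorem]
$\rt^2_\ell(\Fcal)$: ``Every $f:[\omega]^2\to\ell$ has an infinite set realizing no pattern of $\Fcal$.''
\end{statement}

The restrictions on $\Fcal$ lose nothing: the statement is trivial if $\Fcal$ is empty, and false if $\Fcal$ contains a constant pattern. Its \emph{stable version} is the restriction to colorings such that $\lim_y f(x,y)$ exists for every $x$. This family was introduced by Patey~\cite{PateyRamseyLike}. Mimouni and Patey~\cite{MimouniPatey} showed that, for two colors, none of its members is computably true. Besides $\rt^2_\ell$, it contains the Erd\H{o}s--Moser theorem $\emo$, which forbids the two $2$-valued patterns of order $2$ with $p(0,1)=p(1,2)\neq p(0,2)$. The stable version of $\emo$ is written $\semo$.

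\subsection{Universal instances}

A set $Z$ \emph{bounds} a problem $\Psf$ if every computable instance of $\Psf$ has a $Z$-computable solution. A computable instance is \emph{universal} if all its solutions bound $\Psf$. Weak K\"onig's lemma ($\wkl$), cohesiveness, and the rainbow Ramsey theorem for pairs have universal instances; see~\cite{PateyOpen}.

Mileti~\cite{Mileti} proved that $\rt^2_2$ and its stable version have none. Patey~\cite{PateyBounding} extended this to several weaker principles, mostly by showing that no low$_2$ set bounds them. He also found a low$_2$ set bounding $\emo$, so that this method cannot apply to Ramsey-like theorems in general, and asked whether $\emo$ has a universal instance. Liu and Patey~\cite{LiuPatey} answered negatively. They built two computable instances of $\emo$ such that every computable instance has a solution computing no solution to one of the two. These results leave the general question.

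\begin{question}\label{q:universal}
Does some Ramsey-like theorem for pairs have a universal instance?
\end{question}

We answer it with a single model.

\begin{theorem}\label{thm:model}
There is an $\omega$-model $\Ical$ of $\wkl+\rt^2_{<\infty}$ with the following property. For every $Z\in\Ical$ and $\ell\geq1$, there is a computable stable $\ell$-coloring of pairs in which every infinite $Z$-computable set realizes every $\ell$-valued pattern.
\end{theorem}

\begin{theorem}\label{thm:universal}
No Ramsey-like theorem for pairs has a universal instance. More generally, suppose that $\Psf$ holds in every $\omega$-model of $\wkl+\rt^2_{<\infty}$, and that the stable version of some Ramsey-like theorem is computably reducible to $\Psf$. Then $\Psf$ has no universal instance.
\end{theorem}

The same phenomenon occurs for the pigeonhole principle, with no effectiveness assumption on the instance.

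\begin{theorem}\label{thm:partition}
Every finite partition of $\omega$ has a part with an infinite subset which bounds the stable version of no Ramsey-like theorem.
\end{theorem}

Patey~\cite[Section 3]{PateyOpen} asked whether some $2$-partition, or some computable instance of $\rt^2_2$, has only solutions bounding the Ramsey-type weak K\"onig's lemma $\rwkl$, a consequence of $\semo$. The theorems above give a negative answer when $\rwkl$ is replaced by $\semo$, or by any other stable Ramsey-like theorem. They do not settle his question for $\rwkl$ itself, since every model of $\wkl$ contains sets bounding $\rwkl$.

\subsection{Counting colors}

Patey~\cite{PateyWeakness} proved that $\rt^2_{k+1}$ is not computably reducible to $\rt^2_k$, even for stable instances. His proof shows that a solution to a $k$-coloring can preserve two out of $k+1$ hyperimmunities. It says nothing about $\emo$, which preserves countably many hyperimmunities at once (see~\cite{MimouniPatey}).

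\begin{question}\label{q:colors}
How many colors, and how many applications of Ramsey's theorem, does a product of Ramsey-like theorems require?
\end{question}

Let $\Psf=\prod_{j<r}\rt^2_{\ell_j}(\Fcal_j)$, let $V=\prod_{j<r}\ell_j$, and let $\pi_j:V\to\ell_j$ be the projections. Call $S\subseteq V$ \emph{safe} if $\ran p\not\subseteq\pi_j[S]$ for all $j<r$ and $p\in\Fcal_j$. Singletons are safe, and so are subsets of safe sets. Let $\chi(\Psf)$ be the least number of safe sets covering $V$.

\begin{theorem}\label{thm:colors}
Let $n,k\geq1$. The product $\Psf$ is solvable by $n$ applications of $\rt^2_k$ if and only if $\chi(\Psf)\leq k^n$. When $\chi(\Psf)>k^n$, the failure is witnessed by a tuple of computable stable colorings.
\end{theorem}

If all the $\ell_j$ equal $2$, then $\chi(\Psf)=2^r$, whatever the patterns are. For example, $r$ parallel instances of $\semo$ require exactly $2^r$ colors, or exactly $r$ applications of $\rt^2_2$.

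\subsection{Definitions and notation}

We write $f(x,y)$ with $x<y$, and $\bar f(x)=\lim_y f(x,y)$ when $f$ is stable. A pattern is \emph{$S$-valued} if its range is contained in $S$. We write $p\uh j$ for the restriction of $p$ to the vertices $0,\dots,j$; any single vertex realizes $p\uh 0$. Realization in a pattern is defined as for colorings. The notation $B<C$ means that every element of $B$ is below every element of $C$. Parts of a partition may be empty, and $\max\emptyset=0$.

We identify $\omega$-models with Turing ideals. A \emph{Scott set} is an $\omega$-model of $\wkl$. A problem $\Qsf$ is \emph{computably reducible} to $\Psf$, written $\Qsf\leq_c\Psf$, if each $\Qsf$-instance $X$ computes a $\Psf$-instance every solution to which, joined with $X$, computes a solution to $X$. An instance of a product is a tuple of instances, and a solution is a tuple of solutions.

Following Hirschfeldt and Jockusch~\cite{HJ}, a problem is \emph{solvable by $n$ applications of $\rt^2_k$} if, for every instance $X$, we have a winning strategy in the following game. Let $Z_0=X$. In round $t<n$, we choose a $Z_t$-computable $k$-coloring of pairs, the opponent chooses an infinite homogeneous set $H$, and $Z_{t+1}=Z_t\oplus H$. We win if $Z_n$ computes a solution to $X$. The case $n=1$ is computable reducibility.

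\section{Main concepts}

All our results come from one computable coloring with infinitely many colors, and from keeping track of the colors on which it remains hard.

\subsection{Rich colorings}

A \emph{block} is a non-empty finite set of integers. A \emph{chain} is a finite sequence of blocks $\beta=(B_0,\dots,B_{j-1})$ with $B_0<\dots<B_{j-1}$. We write $|\beta|=j$ for its length, $\bigcup\beta$ for the union of its blocks, $\beta\uh t$ for its first $t$ blocks, and $\beta B$ for its extension by a block $B$. A \emph{tree} is a set of chains which contains the empty chain and is closed under initial segments. A chain $\beta\in W$ is \emph{stuck} in $W$ if there is some $y$ such that $\beta B\notin W$ for all $B>y$.

Let $W_e^Y$ be the tree of chains all of whose non-empty initial segments are enumerated by the $e$th c.e.\ operator with oracle $Y$. Every $Y$-c.e.\ tree has this form.

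\begin{definition}\label{def:rich}
Fix a stable $f:[\omega]^2\to\omega$, and let $p$ be a pattern of order $m$.
\begin{itemize}
\item[(a)] A chain $(B_0,\dots,B_{j-1})$ with $j\leq m$ \emph{follows} $p$ if $f$ has constant value $p(a,b)$ on $B_a\times B_b$ for $a<b<j$, and $\bar f$ has constant value $p(a,j)$ on $B_a$ for $a<j$.
\item[(b)] The pattern $p$ \emph{settles} a tree $W$ if some chain of $W$ follows $p$, and either has length $m$ or is stuck in $W$.
\item[(c)] For $S\subseteq\omega$, the coloring $f$ is \emph{$S$-rich relative to $Z$} if every $S$-valued pattern settles every $Z$-c.e.\ tree.
\end{itemize}
\end{definition}

Richness passes to subsets of $S$ and to oracles computable from $Z$. For patterns of order $1$, it is a hyperimmunity condition on the complements of the sets $\bar f^{-1}(v)$. For order $2$, it is related to dependent hyperimmunity~\cite{PateyPartial} and to the $2$-dimensional hyperimmunity of Liu and Patey~\cite{LiuPatey}. Note that a stuck chain counts only if its limit colors are the prescribed ones. This is what allows the property to be preserved repeatedly.

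\begin{lemma}\label{lem:realize}
If $f$ is $S$-rich relative to $Z$, then every infinite $Z$-computable set $Y$ realizes every $S$-valued pattern in $f$.
\end{lemma}
\begin{proof}
Let $p$ be $S$-valued of order $m$. The chains of singletons from $Y$ form a $Z$-computable tree with no stuck chain. Hence some such chain $(\{x_0\},\dots,\{x_{m-1}\})$ follows $p$. For all large enough $x_m\in Y$, we have $f(x_a,x_m)=\bar f(x_a)=p(a,m)$ for each $a<m$.
\end{proof}

The next construction is a finite injury argument of a kind already used in~\cite{LiuPatey,MimouniPatey}.

\begin{lemma}\label{lem:exists}
There is a computable stable $f:[\omega]^2\to\omega$ which is $\omega$-rich relative to $\emptyset$.
\end{lemma}
\begin{proof}
List effectively all pairs $(p_n,T_n)$ consisting of a pattern, of order $m_n$, and a c.e.\ tree. Requirement $R_n$ asks that $p_n$ settle $T_n$. It holds a chain $\beta_n\in T_n$, initially empty. At any moment, $y_n$ denotes the last stage at which some $R_{n'}$ with $n'\leq n$ acted, or $0$ if there is none. Each integer has a current color, initially $0$.

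At stage $s$, first let $f(x,s)$ be the current color of $x$, for each $x<s$. Then look for the least $n<s$ such that $|\beta_n|<m_n$ and $\beta_nB$ has appeared in $T_n$ for some block $B\subseteq(y_n,s]$. If there is one, $R_n$ acts as follows. It appends the first such $B$ to $\beta_n$. Writing $(B_0,\dots,B_{j-1})$ for the new chain, it gives the current color $p_n(a,j)$ to the elements of $B_a$, for each $a<j$. Finally, it empties $\beta_{n'}$ for all $n'>n$.

By induction, each requirement acts finitely often. If $R_n$ recolors $x$ at stage $s$, then $x\leq s$, so only requirements $R_{n'}$ with $n'\leq n$ can recolor $x$ later. Thus $f$ is stable.

Let $(B_0,\dots,B_{j-1})$ be the final value of $\beta_n$. Its blocks were appended after the last action of a requirement of higher priority, and once appended, they were recolored only by $R_n$. Suppose that $B_{b-1}$ and $B_b$ were appended at stages $s'$ and $s$. Then $B_b\subseteq(s',s]$, and for $y\in(s',s]$, $a<b$ and $x\in B_a$, we set $f(x,y)=p_n(a,b)$. The limit color on $B_a$ is $p_n(a,j)$. So the chain follows $p_n$. If $j<m_n$, it is stuck, with the final value of $y_n$ as a bound, since otherwise $R_n$ would act again.
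\end{proof}

\emph{From now on, $f$ denotes this coloring.}

\subsection{Compactness}

Weak K\"onig's lemma costs no colors. The proof uses the forcing of Jockusch and Soare~\cite{JS}.

\begin{lemma}\label{lem:wkl}
Suppose that $f$ is $S$-rich relative to $Z$. Every non-empty $\Pi^{0,Z}_1$ class in $2^\omega$ has a member $P$ such that $f$ is $S$-rich relative to $Z\oplus P$. Consequently, $Z$ belongs to a countable Scott set $\Mcal$ such that $f$ is $S$-rich relative to each member of $\Mcal$.
\end{lemma}
\begin{proof}
Fix a non-empty $\Pi^{0,Z}_1$ class $\Ccal$, an $S$-valued pattern $p$ of order $m$, and an index $e$. We find a non-empty $\Pi^{0,Z}_1$ class $\Dcal\subseteq\Ccal$ such that $p$ settles $W_e^{Z\oplus P}$ for all $P\in\Dcal$. Repeating this for all $(p,e)$ and intersecting the classes gives the first assertion. The second follows by iteration.

Write $\gamma\sqsubseteq\beta$ if the two chains have the same length and each block of $\gamma$ is contained in the corresponding block of $\beta$. By compactness, the tree
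\[
W=\{\beta:(\forall P\in\Ccal)(\exists\gamma\sqsubseteq\beta)\ \gamma\in W_e^{Z\oplus P}\}
\]
is $Z$-c.e. Let $\beta\in W$ witness that $p$ settles $W$. Every $\gamma\sqsubseteq\beta$ follows $p$. If $|\beta|=m$, take $\Dcal=\Ccal$.

Otherwise, $\beta$ is stuck, with some bound $y\geq\max\bigcup\beta$. Let $\Dcal$ consist of those $P\in\Ccal$ such that $W_e^{Z\oplus P}$ contains no chain $\gamma C$ with $\gamma\sqsubseteq\beta$ and $C>y$. If $\Dcal$ were empty, compactness would give some $z>y$ such that $\beta B\in W$ for $B=(y,z]$, which is impossible. For each $P\in\Dcal$, some $\gamma\sqsubseteq\beta$ lies in $W_e^{Z\oplus P}$, and it is stuck there.
\end{proof}

\subsection{The Ramsey property of patterns}

Finite linearly ordered complete graphs, with edges labeled from a fixed finite set, form a Ramsey class. We need only the case where edges are colored.

\begin{theorem}[Ne\v{s}et\v{r}il and R\"odl~\cite{NR}, Abramson and Harrington~\cite{AH}]\label{thm:nr}
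Let $S_0$ and $I$ be finite non-empty sets, $v\in S_0$, and $p$ an $S_0$-valued pattern. There is an $S_0$-valued pattern $q$ with the following property. For every $I$-valued coloring $c$ of the pairs of vertices of $q$, there is a realization of $p$ in $q$ on which $c$ is constant over the pairs of $q$-color $v$.
\end{theorem}

\begin{lemma}\label{lem:canonical}
For $S_0$, $I$ and $p$ as above, there is an $S_0$-valued pattern $q$ such that, for every $I$-valued coloring $c$ of its pairs, there are a map $\varphi:S_0\to I$ and a realization of $p$ in $q$ on which $c=\varphi\circ q$.
\end{lemma}
\begin{proof}
Write $S_0=\{v_0,\dots,v_{d-1}\}$. Let $q_0=p$, and obtain $q_{a+1}$ from $q_a$ and $v_a$ by Theorem~\ref{thm:nr}. Take $q=q_d$. Given $c$, pass successively to nested realizations of $q_{d-1},\dots,q_0$. The step to $q_a$ makes $c$ constant over the pairs of color $v_a$.
\end{proof}

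\section{Dividing the colors}\label{sect:forcing}

We now show that the parts of a partition can share out the colors of $S$, each part keeping $f$ rich on its share.

\begin{theorem}\label{thm:divide}
Suppose that $f$ is $S$-rich relative to $Z$. Let $A:\omega\to k$ be arbitrary, and let $\Ucal$ be a non-principal ultrafilter on $\omega$. There is a partition $S=\bigcup_{i<k}S_i$ such that, whenever $S_i\neq\emptyset$, there is an infinite $G_i\subseteq A^{-1}(i)$ satisfying:
\begin{itemize}
\item[(a)] $f$ is $S_i$-rich relative to $Z\oplus G_i$;
\item[(b)] $G_i$ is contained, up to finitely many elements, in each $Z$-computable member of $\Ucal$.
\end{itemize}
\end{theorem}

Fix $S$, $Z$, $A$ and $\Ucal$, with $S\neq\emptyset$, and let $\Mcal$ be given by Lemma~\ref{lem:wkl}. Let $I$ be the set of $i<k$ such that $A^{-1}(i)$ meets every member of $\Mcal\cap\Ucal$. Since $\Mcal\cap\Ucal$ is closed under finite intersections, it has a member $X$ with $A[X]\subseteq I$. In particular, $I\neq\emptyset$.

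For a finite set $F$, let $W_e[F]$ be the part of $W_e^{Z\oplus F}$ obtained within $\max F$ steps, using only oracle queries below $\max F$. This is a finite tree, uniformly computable from $Z$. For infinite $G$, the tree $W_e^{Z\oplus G}$ is the union of the $W_e[F]$ over the finite initial segments $F$ of $G$.

\subsection{Conditions and tasks}

We use Mathias forcing with one stem for each part, as in~\cite{CJS,DJ}.

\begin{definition}
A \emph{condition} is a tuple $(\vec F,X)$ such that $X\in\Mcal\cap\Ucal$, $A[X]\subseteq I$, and, for each $i\in I$, $F_i$ is a finite subset of $A^{-1}(i)$ with $F_i<X$. A condition $(\vec F',X')$ \emph{extends} $(\vec F,X)$ if $X'\subseteq X$ and $F_i\subseteq F'_i\subseteq F_i\cup X$ for each $i\in I$.
\end{definition}

\begin{definition}
A \emph{task} is a triple $(i,p,e)$, where $i\in I$, $p$ is an $S$-valued pattern, and $e\in\omega$. A condition $(\vec F,X)$ \emph{secures} it if $p$ settles $W_e^{Z\oplus G}$ for every infinite $G$ with $F_i\subseteq G\subseteq F_i\cup X$. A finite set of tasks $\Tcal$ is \emph{covering} if, for every $\varphi:S\to I$, there is some $(i,p,e)\in\Tcal$ such that $\varphi$ has constant value $i$ on $\ran p$.
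\end{definition}

Our goal is to secure one task from each covering set. Fix a covering set $\Tcal$ and a condition $(\vec F,X)$.

\begin{lemma}\label{lem:host}
There is an $S$-valued pattern $q$, of some order $N$, with the following property. For every $c:[\{0,\dots,N\}]^2\to I$, there are a task $(i,p,e)\in\Tcal$ and vertices $t_0<\dots<t_m\leq N$ realizing $p$ in $q$, such that $c(t_a,t_b)=i$ for all $a<b\leq m$.
\end{lemma}
\begin{proof}
Let $S_0\subseteq S$ be the finite set of colors occurring in $\Tcal$. Apply Lemma~\ref{lem:canonical} to an $S_0$-valued pattern $p^*$ in which all the patterns of $\Tcal$ are realized. Given $c$, we obtain a realization of $p^*$ on which $c=\varphi\circ q$. Extend $\varphi$ arbitrarily to $S$. Since $\Tcal$ is covering, $\varphi$ has constant value $i$ on $\ran p$ for some $(i,p,e)\in\Tcal$. Any realization of $p$ inside that of $p^*$ is as required.
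\end{proof}

Fix such $q$ and $N$, and let $K=k^N$.

\subsection{The forcing question}

The partition $A$ is not available as an oracle, so a search must deal with guesses about it. A wrong guess may lead to a search that never ends, even though the search for the true $A$ would succeed. We therefore let a new guess be made before each block, and use Lemma~\ref{lem:host} to bound the number of guesses.

For a chain $\beta$, write $X_\beta=X\cap\bigcup\beta$.

\begin{definition}
Let $\beta=(B_0,\dots,B_{u-1})$ with $u\leq N$. An \emph{attempt over $\beta$} is a triple $(\tau,E,\gamma)$ such that:
\begin{itemize}
\item[(a)] $\tau=(i,p,e)\in\Tcal$, with $p$ of some order $m$, and $E\subseteq X_\beta$;
\item[(b)] $\gamma=(C_0,\dots,C_{j-1})\in W_e[F_i\cup E]$, with $j\leq m$;
\item[(c)] there are $t_0<\dots<t_{j-1}<u$ such that $C_a\subseteq B_{t_a}$ for each $a<j$, and $t_0,\dots,t_{j-1},u$ realize $p\uh j$ in $q$.
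\end{itemize}
The attempt is \emph{complete} if $j=m$. Given $h:X_\beta\to I$, it is \emph{$h$-valid} if $h(x)=i$ for all $x\in E$. Given a possibly infinite set $B>\bigcup\beta$, a set $Y\subseteq X\cap B$ \emph{continues it within $B$} if there are a finite $E'\subseteq Y$ and a block $C\subseteq B$ with $\gamma C\in W_e[F_i\cup E\cup E']$.
\end{definition}

There are finitely many attempts over $\beta$. Moreover, $(\tau,\emptyset,\text{empty chain})$ is always an attempt, and it is valid for every $h$.

\begin{definition}\label{def:question}
Define a tree $W^*$ by recursion. It contains the empty chain. It contains $\beta B$ if $\beta\in W^*$, $|\beta|<N$, and there is some $h:X_\beta\to I$ such that:
\begin{itemize}
\item[(a)] no $h$-valid attempt over $\beta$ is complete;
\item[(b)] every partition of $X\cap B$ into $K$ parts has a part which continues, within $B$, all the $h$-valid attempts over $\beta$.
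\end{itemize}
\end{definition}

Clause (b) is a finite form of the largeness classes of Monin and Patey~\cite{MoninPatey}. It asks for a single part meeting several open requirements at once, independently of the side to which that part is later assigned. All the quantifiers above are bounded, so $W^*$ is computable from $Z\oplus X\in\Mcal$.

\begin{lemma}\label{lem:bounded}
Suppose that $\beta\in W^*$ has length $N$. For every $h:X_\beta\to I$, some $h$-valid attempt over $\beta$ is complete.
\end{lemma}
\begin{proof}
Write $\beta=(B_0,\dots,B_{N-1})$. For $u<N$, let $h_u:X_{\beta\uh u}\to I$ witness that $\beta\uh(u+1)\in W^*$. Let $h_N=h$.

For $t<N$, partition $X\cap B_t$ according to the vector $(h_u(x))_{t<u\leq N}$. There are at most $K$ such vectors. By Definition~\ref{def:question}(b), some part $Y_t$ continues, within $B_t$, every $h_t$-valid attempt over $\beta\uh t$. For $t<u\leq N$, let $c(t,u)$ be the constant value of $h_u$ on $Y_t$, or any member of $I$ if $Y_t$ is empty. Lemma~\ref{lem:host} gives $\tau=(i,p,e)\in\Tcal$ and $t_0<\dots<t_m\leq N$ realizing $p$ in $q$, with $c(t_a,t_b)=i$ for all $a<b$.

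By induction on $j\leq m$, we build an attempt $(\tau,E_j,\gamma_j)$ over $\beta\uh t_j$ such that $E_j\subseteq\bigcup_{a<j}Y_{t_a}$ and $\gamma_j=(C_0,\dots,C_{j-1})$ with $C_a\subseteq B_{t_a}$. Any such attempt is $h_{t_j}$-valid, because $h_{t_j}$ has value $c(t_a,t_j)=i$ on $Y_{t_a}$.

Start with $E_0=\emptyset$ and the empty chain. If $j<m$, then $t_j<N$, so $Y_{t_j}$ continues $(\tau,E_j,\gamma_j)$ within $B_{t_j}$, by means of some $E'$ and $C_j$. Put $E_{j+1}=E_j\cup E'$ and $\gamma_{j+1}=\gamma_jC_j$. This is an attempt over $\beta\uh t_{j+1}$, since $t_0,\dots,t_{j+1}$ realize $p\uh(j+1)$ in $q$.

We end with a complete $h_{t_m}$-valid attempt over $\beta\uh t_m$. By Definition~\ref{def:question}(a), we cannot have $t_m<N$. Hence $t_m=N$, as desired.
\end{proof}

\begin{lemma}\label{lem:density}
Some extension of $(\vec F,X)$ secures a task of $\Tcal$.
\end{lemma}
\begin{proof}
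Since $f$ is $S$-rich relative to $Z\oplus X$, some $\beta\in W^*$ follows $q$, and either has length $N$ or is stuck. Let $u=|\beta|$, and let $h$ be the restriction of $A$ to $X_\beta$. It takes values in $I$.

Consider an $h$-valid attempt $((i,p,e),E,\gamma)$ over $\beta$, with $\gamma=(C_0,\dots,C_{j-1})$. We have $E\subseteq A^{-1}(i)$. Furthermore, $f$ has value $q(t_a,t_b)=p(a,b)$ on $C_a\times C_b$, and $\bar f$ has value $q(t_a,u)=p(a,j)$ on $C_a$. So $\gamma$ follows $p$. There are two cases.

\emph{Case 1: some $h$-valid attempt $((i,p,e),E,\gamma)$ is complete.} Replace $F_i$ by $F_i\cup E$, and remove from $X$ the integers up to $\max\bigcup\beta$. Every infinite $G$ allowed on side $i$ by this extension has $F_i\cup E$ as an initial segment, so $\gamma\in W_e^{Z\oplus G}$. As $\gamma$ follows $p$ and has full length, the task is secured.

\emph{Case 2: no $h$-valid attempt is complete.} By Lemma~\ref{lem:bounded}, $u<N$. So $\beta$ is stuck, with some bound $y\geq\max\bigcup\beta$. Clause (a) of Definition~\ref{def:question} holds for $h$. Therefore clause (b) fails for every block $(y,z]$ with $z>y$.

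Let $\Ccal$ be the class of partitions of $X\cap(y,\infty)$ into $K$ parts such that each part fails to continue, within $(y,\infty)$, some $h$-valid attempt over $\beta$. There are finitely many attempts, so $\Ccal$ is a $\Pi^{0,Z\oplus X}_1$ class, and it is non-empty by compactness. Choose a member of $\Ccal$ in $\Mcal$. One of its parts, say $Y$, lies in $\Ucal$. Let $((i,p,e),E,\gamma)$ be an $h$-valid attempt which $Y$ does not continue. Replace $F_i$ by $F_i\cup E$, and $X$ by $Y$.

Let $G$ be infinite with $F_i\cup E\subseteq G\subseteq F_i\cup E\cup Y$. Then $\gamma\in W_e^{Z\oplus G}$. If $\gamma C\in W_e^{Z\oplus G}$ for some $C>y$, then $\gamma C\in W_e[F_i\cup E\cup E']$ for some finite $E'\subseteq Y$, contrary to the choice of the attempt. So $\gamma$ follows $p$ and is stuck in $W_e^{Z\oplus G}$. The task is secured.
\end{proof}

\subsection{The generic sets}

We are now ready to prove Theorem~\ref{thm:divide}.

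\begin{proof}[Proof of Theorem~\ref{thm:divide}]
By the definition of $I$, any condition can be extended so as to enlarge a given stem $F_i$. Its reservoir can also be intersected with any member of $\Mcal\cap\Ucal$. There are countably many covering sets, and Lemma~\ref{lem:density} applies to each of them. Take a descending sequence of conditions meeting all these requirements, and let $G_i$ be the union of the $i$th stems. For $i\in I$, the set $G_i$ is an infinite subset of $A^{-1}(i)$ satisfying (b).

Say that a task $(i,p,e)$ \emph{fails} if $p$ does not settle $W_e^{Z\oplus G_i}$. No finite set of failed tasks is covering. For each failed task, consider the clopen set of those $\varphi\in I^S$ which do not have constant value $i$ on $\ran p$. These sets have the finite intersection property, so some $\varphi$ lies in all of them. Put $S_i=\varphi^{-1}(i)$ for $i<k$. No task $(i,p,e)$ with $p$ being $S_i$-valued fails, which is (a).
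\end{proof}

\begin{corollary}\label{cor:pairs}
Suppose that $f$ is $S$-rich relative to $Z$, and let $g:[\omega]^2\to k$ be $Z$-computable. There is a partition $S=\bigcup_{i<k}S_i$ such that, whenever $S_i\neq\emptyset$, there is an infinite $g$-homogeneous set $H$ with $f$ being $S_i$-rich relative to $Z\oplus H$.
\end{corollary}
\begin{proof}
Fix a non-principal ultrafilter $\Ucal$. Let $A(x)$ be the color $i$ such that $\{y>x:g(x,y)=i\}\in\Ucal$, and apply Theorem~\ref{thm:divide}. Suppose that $S_i\neq\emptyset$. By (b), for each $x\in G_i$ we have $g(x,y)=i$ for almost all $y\in G_i$. A greedy search thus yields an infinite $g$-homogeneous set $H\leq_T Z\oplus G_i$.
\end{proof}

\section{Applications}

\subsection{A model with no bounding set}

An infinite set of colors survives any finite division. This is all that our first application needs.

\begin{lemma}\label{lem:nobound}
Suppose that $f$ is $S$-rich relative to $Z$, with $S$ infinite. For every $\ell\geq1$, there is a computable stable $\ell$-coloring of pairs in which every infinite $Z$-computable set realizes every $\ell$-valued pattern. In particular, $Z$ bounds the stable version of no Ramsey-like theorem.
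\end{lemma}
\begin{proof}
Choose distinct $v_0,\dots,v_{\ell-1}\in S$. Let $\rho(v_a)=a$, and let $\rho$ be $0$ elsewhere. The coloring $\rho\circ f$ is computable and stable. Every $\ell$-valued pattern has the form $\rho\circ p$ with $p$ being $S$-valued, so Lemma~\ref{lem:realize} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
Apply Theorem~\ref{thm:divide} with $Z=\emptyset$ and $S=\omega$. Some $S_i$ is infinite, and Lemma~\ref{lem:nobound} applies to $G_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
We build sets $\emptyset=Z_0\leq_T Z_1\leq_T\cdots$ and infinite sets $\omega=S^0\supseteq S^1\supseteq\cdots$ such that $f$ is $S^s$-rich relative to $Z_s$. By the usual bookkeeping, every infinite binary tree and every finite coloring of pairs computable from some $Z_s$ is treated at a later step.

For a tree, join a path given by Lemma~\ref{lem:wkl} and keep the same colors. For a coloring, apply Corollary~\ref{cor:pairs}, keep an infinite part $S_i$, and join the corresponding homogeneous set. The ideal $\Ical=\{Y:(\exists s)\,Y\leq_T Z_s\}$ is a model of $\wkl+\rt^2_{<\infty}$, and Lemma~\ref{lem:nobound} applies to each of its members.
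\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Let $\Qsf\leq_c\Psf$ be a stable Ramsey-like theorem. A universal instance of $\Psf$ would have a solution $Z$ in the model $\Ical$ of Theorem~\ref{thm:model}. Then $Z$ would bound $\Psf$, and hence $\Qsf$, contradicting that theorem. Each Ramsey-like theorem satisfies the hypotheses on $\Psf$, since a homogeneous set realizes only constant patterns.
\end{proof}

\subsection{The number of colors}

Our second application uses the whole partition of $S$.

\begin{proof}[Proof of Theorem~\ref{thm:colors}]
Suppose first that $V$ is covered by safe sets $S_\sigma$, indexed by the strings $\sigma$ of length $n$ over $k$. Given an instance $(g_j)_{j<r}$, assign to each pair $x<y$ the first $\sigma$ such that $(g_j(x,y))_{j<r}\in S_\sigma$. Apply $\rt^2_k$ to the $n$ digits in turn, each time inside the previous homogeneous set, identified with $\omega$ through its increasing enumeration. On the last set, all the color vectors lie in one safe set. That set is therefore a solution to every $g_j$.

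Suppose now that $\chi(\Psf)>k^n$. Identify $V$ with a finite subset of $\omega$, and let $\rho:\omega\to V$ be computable and equal to the identity on $V$. Consider the instance formed by the computable stable colorings $g_j=\pi_j\circ\rho\circ f$, for $j<r$.

We describe a strategy for the opponent. Before round $t$, he holds a set $S^t\subseteq V$ such that $f$ is $S^t$-rich relative to $Z_t$, and $S^t$ cannot be covered by $k^{n-t}$ safe sets. Initially, $S^0=V$. Given a $Z_t$-computable $k$-coloring, Corollary~\ref{cor:pairs} divides $S^t$ into $k$ parts. One of them cannot be covered by $k^{n-t-1}$ safe sets, and in particular is non-empty. He takes it as $S^{t+1}$ and plays the corresponding homogeneous set.

At the end, $S^n$ is not safe. So there are $j<r$ and $p\in\Fcal_j$ with $\ran p\subseteq\pi_j[S^n]$. Write $p=\pi_j\circ p'$, where $p'$ is $S^n$-valued. By Lemma~\ref{lem:realize}, every infinite $Z_n$-computable set realizes $p'$ in $f$, and hence $p$ in $g_j$. Thus $Z_n$ computes no solution to $g_j$.
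\end{proof}

\begin{corollary}
For every Ramsey-like theorem $\Psf$ and every $r\geq1$, $\Psf^{r+1}\not\leq_c\Psf^r$.
\end{corollary}
\begin{proof}
Say $\Psf=\rt^2_\ell(\Fcal)$. Each projection of a safe set for $\Psf^s$ omits a color, so a safe set has at most $(\ell-1)^s$ elements. Hence $\chi(\Psf^s)\geq(\ell/(\ell-1))^s$, which tends to infinity. If $\Psf^{r+1}\leq_c\Psf^r$, then repeated use of this reduction gives $\Psf^s\leq_c\Psf^r\leq_c\rt^2_{\chi(\Psf^r)}$ for all $s>r$. This contradicts Theorem~\ref{thm:colors}.
\end{proof}

\end{document}
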